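\documentclass{elsarticle}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{conj}{Conjecture}
\newtheorem{question}{Question}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}
\begin{frontmatter}
\title{Free products in Brin--Thompson groups: a counterexample in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the free product $nV\ast\ZZ$ does not embed in the Brin--Thompson group $mV$ when $m\le 2n$. Consequently there is no $m$ for which the class of subgroups of $mV$ is closed under free products. This was known for Thompson's group $V=1V$, but the obstruction conjectured by Belk, Bleak and Matucci in higher dimensions was refuted by Salo, who showed that $2V$ contains every right-angled Artin group. In particular $2V$ does not contain $V\ast\ZZ$, and a graph product of finitely many copies of $V$ embeds in $2V$ only if it is a direct product.
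\end{abstract}
\end{frontmatter}

\section{Introduction}

The Brin--Thompson groups are finitely presented simple groups which can be defined in a few lines and yet have a great variety of subgroups. All of them contain every finite group. From dimension two onwards they contain every right-angled Artin group, and with it every virtually special group \cite{BBM,S}. On the other hand it is usually hard to prove that a given group does not embed in one of them. One would therefore like to know which of the standard constructions of group theory preserve the property of embedding.

Let $C=\{0,1\}^{\NN}$ be the Cantor set. If $u=(u_1,\ldots,u_n)$ is a tuple of finite binary words and $z\in C^n$, write $uz=(u_1z_1,\ldots,u_nz_n)$. The set $[u]=\{uz\mid z\in C^n\}$ is called a \emph{brick}, and the map $uz\mapsto vz$ from $[u]$ to $[v]$ is called a \emph{prefix replacement}. The \emph{Brin--Thompson group} $nV$ consists of the bijections of $C^n$ that are prefix replacements on the members of some finite partition into bricks \cite{B04}. The group $1V$ is Thompson's group $V$, and $nV\le mV$ whenever $n\le m$.

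The class of groups that embed in $nV$ is closed under direct products, as one sees by using disjoint bricks, and it is closed under passing to finite index overgroups \cite{BBM}. Free products are the next case to consider.

\begin{question}\label{quest:free}
Is the class of groups that embed in $nV$ closed under free products or, more generally, under graph products?
\end{question}

For $n=1$ the answer is negative: Bleak and Salazar-D\'{\i}az \cite{BS} proved that $\ZZ^2\ast\ZZ$ does not embed in $V$. Corwin and Haymaker \cite{CH} went on to determine the right-angled Artin subgroups of $V$, and finitely generated free products in $V$ have recently been classified in \cite{VF}. Belk, Bleak and Matucci proposed that the first of these results has an analogue in every dimension.

\begin{conj}[\cite{BBM}]\label{conj:bbm}
A right-angled Artin group embeds in $nV$ if and only if it does not contain $\ZZ^{n+1}\ast\ZZ$.
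\end{conj}

As $\ZZ^{n+1}\le nV$, this would have answered Question \ref{quest:free} for all $n$. Kato \cite{K} proved that the condition is sufficient. However, Salo \cite{S} disproved the conjecture by embedding all countable right-angled Artin groups in $2V$. He showed moreover that $2V$ contains every countable graph product of groups which act on a two-sided full shift, by elements of its topological full group, with \emph{linear look-ahead}. Roughly, this means that each non-trivial element shifts some configuration by an amount comparable to the number of symbols it has to read. To our knowledge Question \ref{quest:free} has since remained open for every $n\ge 2$.

In Section \ref{sec:free} we answer it in the negative, in all dimensions. More precisely, we prove that \emph{$nV\ast\ZZ$ does not embed in $mV$ if $m\le 2n$} (Theorem \ref{thm:main}). Thus closure fails even if the dimension is allowed to double, and $2V$ fails to contain a free product of two subgroups of $V$.

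The starting point is the work of Matte Bon \cite{MB}, who showed that $nV$ embeds in $mV$ only if $n\le m$. His results attach to any homomorphism $nV\to mV$ an equivariant map from $C^m$ to the finite subsets of $C^n$, and when $m\le 2n$ these subsets have at most two points. We recall this in Section \ref{sec:prelim}. Next, as in Salo's notion of look-ahead, we compare what an element reads with what it changes. The group $nV$ has exponentially many involutions that read a long prefix and change only its first few symbols. Counting shows that a suitable iterated commutator of conjugates of such involutions acts trivially, unless it can make use of pairs of points which lie on either side of the boundary of a support. To exclude this we prove, in Section \ref{sec:fibres}, that almost every pair of points has only finitely many preimages in $C^m$. This step is an entropy argument, in the spirit of the use of Lyapunov functionals for commuting diffeomorphisms \cite{Hu}, although no result of that theory is needed.

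Our method does not decide the following weaker form of Question \ref{quest:free}.

\begin{question}
Let $n\ge 2$. Does $nV\ast\ZZ$ embed in $mV$ for some $m>2n$?
\end{question}

\section{Preliminaries}\label{sec:prelim}

\subsection{Bricks and prefix replacements}

Maps are composed from right to left. A brick $[u]$ is a \emph{cube of depth $D$} if all the words $u_j$ have length $D$. Put $\cA_m=\{0,1\}^m$. We identify $C^m$ with $\cA_m^{\NN}$, so that the cubes of depth $D$ correspond to the words of $\cA_m^D$, and we write $\lambda$ for the uniform product measure.

Let $Z\subseteq C^m$ be clopen. We call a map $f:Z\to C^m$ \emph{piecewise, of depth $\ell$}, if $Z$ is a union of cubes of depth $\ell$ on each of which $f$ is a prefix replacement. A map of depth $\ell$ also has any larger depth. Thus $mV$ is the group of piecewise bijections of $C^m$. If $f$ has depth $\ell$, then the cube of depth $D$ containing $f(y)$ is determined by the cube of depth $D+\ell$ containing $y$.

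Any two non-empty clopen sets can be cut into the same number of bricks. Hence every piecewise bijection between two proper clopen subsets of $C^m$ extends to an element of $mV$. The group $mV$ is simple and finitely presented \cite{B04,B10,HM}, and the elements supported in a given brick form a subgroup isomorphic to $mV$.

If $f$ is given by $uz\mapsto vz$ near $y$, we define the \emph{drop} of $f$ at $y$ in the $j$th coordinate to be
\[
\delta_j(f,y)=|u_j|-|v_j|.
\]
This does not depend on the choice of $u$ and $v$, is locally constant in $y$, and satisfies
\begin{equation}\label{eq:cocycle}
\delta_j(ff',y)=\delta_j(f,f'y)+\delta_j(f',y).
\end{equation}

\begin{lem}\label{lem:itin}
Let $f:Z\to Z$ be piecewise of depth $\ell$, let $y\in Z$ and let $N\ge 1$. The points $z$ such that $f^sz$ and $f^sy$ lie in the same cube of depth $\ell$, for all $0\le s<N$, form a brick $[u]$. On this brick $f^N$ is a prefix replacement, and
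\[
|u_j|=\ell+\max_{0\le s<N}\delta_j(f^s,y).
\]
\end{lem}
\begin{proof}
This is clear for $N=1$. Suppose that it holds for $N$, and let $f^N[u]=[v]$. The intersection of $[v]$ with the cube of depth $\ell$ containing $f^Ny$ is a brick, whose $j$th word has length $\max(|v_j|,\ell)$, and on which $f$ is a prefix replacement. Its preimage in $[u]$ is a brick whose $j$th word has length $\max(|u_j|,\ell+\delta_j(f^N,y))$.
\end{proof}

\subsection{Homomorphisms between Brin--Thompson groups}

A subgroup $H$ of a group $G$ is \emph{confined} if there is a finite subset of $G\setminus\{1\}$ which meets every conjugate of $H$. Matte Bon classified the confined subgroups of topological full groups of minimal groupoids of germs over the Cantor set. The group $nV$ is such a full group and, being simple, it coincides with its alternating subgroup. In this case the classification gives the following.

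\begin{thm}[{\cite[Theorem 6.1]{MB}}]\label{thm:mb}
Let $H$ be a confined subgroup of $nV$. There is a unique finite, possibly empty, subset $Q$ of $C^n$ such that $H$ preserves $Q$ and contains every element of $nV$ that is the identity on a neighbourhood of $Q$.
\end{thm}

The next two lemmas are essentially contained in \cite{MB}. We prove them in the form that we need, which includes an estimate of depths.

\begin{lem}\label{lem:rank}
Let $A\le mV$ be free abelian of rank $d$. If there is a point $y$ near which no non-trivial element of $A$ is the identity, then $d\le m$.
\end{lem}
\begin{proof}
For $x\in C$, let $T_x$ be the graph whose vertices are the germs at $x$ of prefix replacements, in which a germ is joined to its composites with $z\mapsto 0z$ and $z\mapsto 1z$. This graph is connected, and each vertex has two neighbours of smaller drop and exactly one of larger drop. Hence it is a $3$-regular tree.

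Taking germs at $y$ gives an injective map $A\to T_{y_1}\times\cdots\times T_{y_m}$. It is Lipschitz, since composing with a fixed element of $mV$ deletes and inserts boundedly many symbols. Asymptotic dimension cannot decrease from the source to the target of an injective Lipschitz map between graphs of bounded degree \cite[Section 6]{BST}. Here the source has asymptotic dimension $d$ and the target has asymptotic dimension at most $m$.
\end{proof}

\begin{lem}\label{lem:Q}
Let $\rho:nV\to mV$ be a homomorphism. One can assign to each $y\in C^m$ a finite set $Q(y)\subset C^n$ so that the following hold.
\begin{enumerate}
\item\label{it:Q1} $Q(\rho(g)y)=gQ(y)$ for all $g\in nV$. If $g$ and $g'$ agree on a neighbourhood of $Q(y)$, then $\rho(g)y=\rho(g')y$.
\item\label{it:Q2} $n|Q(y)|\le m$.
\item\label{it:Q3} For every brick $B\subseteq C^n$ the set $Y(B)=\{y\in C^m\mid Q(y)\cap B\ne\emptyset\}$ is clopen.
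\item\label{it:Q4} There is an integer $L$ such that, whenever $B$ is a cube of depth $D\ge 1$, the set $Y(B)$ is a union of cubes of depth $LD$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $H_y$ be the group of those $g\in nV$ for which $\rho(g)$ is the identity near $y$. Then $H_{\rho(g)y}=gH_yg^{-1}$. A non-trivial prefix replacement is not the identity on any non-empty open set, so $\{y\mid g\in H_y\}$ is clopen for each $g$.

Suppose that some $H_y$ is not confined. Then for every finite set $P\subset nV\setminus\{1\}$ the clopen set $\{z\mid H_z\cap P=\emptyset\}$ is non-empty. By compactness $H_z$ is trivial for some $z$. As $nV$ contains $\ZZ^{m+1}$, this contradicts Lemma \ref{lem:rank}. We may therefore define $Q(y)$ to be the set associated to $H_y$ by Theorem \ref{thm:mb}.

\begin{enumerate}
\item The first statement follows from the uniqueness in Theorem \ref{thm:mb}. For the second, note that $g^{-1}g'\in H_y$.

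\item Let $Q(y)=\{x_1,\ldots,x_r\}$, and choose disjoint bricks $B_i\ni x_i$. Every point of $C$ has infinite orbit under some element of $V$. Identifying $B_i$ with $C^n$ and using one such element in each coordinate, we obtain a copy of $\ZZ^n$, supported in $B_i$, in which $x_i$ has trivial stabiliser. These groups generate a copy of $\ZZ^{rn}$, no non-trivial element of which preserves $Q(y)$. This copy meets $H_y$ trivially, so $rn\le m$ by Lemma \ref{lem:rank}.

\item Let $G_B$ be the group of elements of $nV$ supported in $B$. If $Q(y)\cap B=\emptyset$, then $G_B\le H_y$. Otherwise $G_B$ does not preserve $Q(y)$, since its orbits in $B$ are infinite, and so $G_B\not\le H_y$. As $G_B$ is finitely generated, the condition $G_B\le H_y$ is clopen in $y$.

\item For $a,c\in\cA_n$, choose $f_{c,a}\in nV$ extending the prefix replacement $[a]\to[ca]$. If $w$ is a word beginning with $a$, then $f_{c,a}[w]=[cw]$. Hence a cube $B$ of depth $D$ can be written as $fB_1$, where $B_1$ is a cube of depth $1$ and $f$ is a product of $D-1$ of the elements $f_{c,a}$. By the first part, $y\in Y(B)$ if and only if $\rho(f)^{-1}y\in Y(B_1)$. It suffices to choose $L$ so that each $\rho(f_{c,a})^{-1}$ has depth $L$ and each $Y(B_1)$ is a union of cubes of depth $L$.\qedhere
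\end{enumerate}
\end{proof}

\section{Commuting maps with finite fibres}\label{sec:fibres}

For $1\le i\le m$ and $c\in\{0,1\}$, let $e_{i,c}:C^m\to C^m$ be the map that inserts $c$ at the beginning of the $i$th coordinate.

\begin{prop}\label{prop:fibres}
Let $m\ge 2$, let $Z\subseteq C^m$ be a non-empty clopen set and let $q:Z\to C^m$ be continuous. Suppose that $S_{i,c}:Z\to Z$, for $1\le i\le m$ and $c\in\{0,1\}$, are injective piecewise maps such that
\[
qS_{i,c}=e_{i,c}\,q,\qquad S_{i,0}Z\cup S_{i,1}Z=Z,\qquad S_{i,c}S_{k,c'}=S_{k,c'}S_{i,c}\quad(i\ne k).
\]
Then $q^{-1}(x)$ is finite for $\lambda$-almost every $x\in C^m$.
\end{prop}

It is essential that the source and target of $q$ have the same number of coordinates, as the projection $C^{m+1}\to C^m$ shows. Before proving the proposition we draw the consequence that will be used in Section \ref{sec:free}. Let $U$ and $U'$ be the bricks of $C^n$ consisting of the points whose first coordinate begins with $00$ and $01$, respectively.

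\begin{cor}\label{cor:pairs}
Let $\rho:nV\to mV$ be a homomorphism, where $m\le 2n$. Then $|Q(y)|\le 2$ for all $y$, and the set
\[
F(x,x')=\{y\in C^m\mid Q(y)=\{x,x'\}\}
\]
is finite for almost every $(x,x')\in U\times U'$.
\end{cor}
\begin{proof}
The first statement is immediate from Lemma \ref{lem:Q}.\ref{it:Q2}. Put $Z=Y(U)\cap Y(U')$. If $Z$ is empty, then so is every $F(x,x')$. Otherwise $m=2n$, and for $y\in Z$ the set $Q(y)$ consists of one point $x$ of $U$ and one point $x'$ of $U'$. Identify $U\times U'$ with $C^m$ by deleting the prefixes $00$ and $01$, and put $q(y)=(x,x')$. This map is continuous, by Lemma \ref{lem:Q}.\ref{it:Q3}.

Under this identification, $e_{i,c}$ acts as a prefix replacement on one of $U$ and $U'$, and as the identity on the other. Since $U\cup U'\ne C^n$, these two maps have a common extension $g_{i,c}\in nV$. Let $S_{i,c}$ be the restriction of $\rho(g_{i,c})$ to $Z$. By Lemma \ref{lem:Q}.\ref{it:Q1} we have $qS_{i,c}=e_{i,c}\,q$, and
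\[
S_{i,c}Z=Y(g_{i,c}U)\cap Y(g_{i,c}U')=q^{-1}(e_{i,c}C^m).
\]
If $i\ne k$, then $g_{i,c}g_{k,c'}$ and $g_{k,c'}g_{i,c}$ agree on $U\cup U'$, so $S_{i,c}$ and $S_{k,c'}$ commute, by Lemma \ref{lem:Q}.\ref{it:Q1} again. Now Proposition \ref{prop:fibres} applies.
\end{proof}

For the rest of this section we assume the hypotheses of Proposition \ref{prop:fibres}. The set $S_{i,c}Z$ consists of those $y$ for which the $i$th coordinate of $q(y)$ begins with $c$. Define $P_i:Z\to Z$ to be $S_{i,c}^{-1}$ on this set. The maps $P_1,\ldots,P_m$ are piecewise and commute, and $q$ intertwines $P_i$ with the shift of the $i$th coordinate. Put $P=P_1\cdots P_m$, so that $q$ intertwines $P$ with the shift on $\cA_m^{\NN}$. For $w\in\cA_m^D$, the map $P^D$ restricts to a bijection $q^{-1}[w]\to Z$. We denote its inverse by $S_w$, and note that $S_{ww'}=S_wS_{w'}$.

Let $\cM$ be the compact convex set of Borel probability measures $\mu$ on $Z$ that are invariant under every $P_i$ and satisfy $q_*\mu=\lambda$. We say that $\mu$ is \emph{ergodic} if every measurable function that is invariant under all the $P_i$, almost everywhere, is constant almost everywhere.

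\begin{lem}\label{lem:drift}
If $\mu\in\cM$ is ergodic, then $\int\delta_j(P,y)\,d\mu(y)>0$ for every $j$.
\end{lem}
\begin{proof}
Put $\alpha_{ji}=\int\delta_j(P_i,y)\,d\mu(y)$. If $f=P_1^{\tau_1}\cdots P_m^{\tau_m}$, with all $\tau_k\ge 0$, then
\begin{equation}\label{eq:birkhoff}
\lim_{s\to\infty}\frac{\delta_j(f^s,y)}{s}=\int\delta_j(f,z)\,d\mu(z)=\sum_k\tau_k\alpha_{jk}
\end{equation}
for almost every $y$. Indeed, the limit exists by Birkhoff's theorem. It is invariant under each $P_k$, and hence constant, because \eqref{eq:cocycle} gives
\[
\delta_j(f^s,P_ky)-\delta_j(f^s,y)=\delta_j(P_k,f^sy)-\delta_j(P_k,y),
\]
which is bounded.

We claim that for each $i$ there is an index $j$ such that $\alpha_{ji}>0$ and $\alpha_{jk}=0$ for all $k\ne i$. Different values of $i$ then give different values of $j$. As both indices range over $\{1,\ldots,m\}$, every $j$ occurs, and the lemma follows.

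Suppose that the claim fails for $i$. Choose positive integers $\tau_k$, for $k\ne i$, so that the number $\beta_j=\sum_{k\ne i}\tau_k\alpha_{jk}$ is zero only when all its terms are zero. Put
\[
R=\prod_{k\ne i}P_k^{\tau_k},\qquad J=\{j\mid\beta_j=0\}.
\]
By assumption $\alpha_{ji}\le 0$ for all $j\in J$. Choose $\ell$ so that $R$ and $P_i$ have depth $\ell$, and so that $S_{i,0}Z$ and $S_{i,1}Z$ are unions of cubes of depth $\ell$. Fix $\varepsilon$ with $0<\varepsilon<1/(2m)$ and an integer $M$ with $M|\beta_j|>\ell$ for all $j\notin J$.

Let $X(y)$ be the word formed by the first $D$ symbols of the $i$th coordinate of $q(y)$. With respect to $\mu$ this random variable is uniformly distributed on $\{0,1\}^D$, so its entropy, in bits, is $H(X)=D$. Moreover $X\circ R=X$. We shall contradict these two facts by letting $D$ tend to infinity. Below, ``with high probability'' means with probability tending to $1$ as $D\to\infty$.

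First we bound the number of symbols needed to compute $X$. Apply Lemma \ref{lem:itin} to $P_i$, with $N=D$. The variable $X$ is constant on the resulting brick $[u]\ni y$. We always have $|u_j|\le\ell D$. If $j\in J$, then \eqref{eq:birkhoff} and the inequality $\alpha_{ji}\le 0$ show that $|u_j|\le\varepsilon D$ with high probability. Therefore, with high probability,
\begin{equation}\label{eq:read}
\begin{gathered}
X(y)\text{ is given by a fixed function of the first $\ell D$ symbols of $y_j$, for $j\notin J$,}\\
\text{and the first $\lfloor\varepsilon D\rfloor$ symbols of $y_j$, for $j\in J$.}
\end{gathered}
\end{equation}

Now let $\xi_s(y)$ be the cube of depth $\ell$ containing $R^sy$. The sequence $(\xi_s)_{s\ge0}$ is a stationary process with finitely many values. Put $N=MD$ and consider the adjacent blocks
\[
A=(\xi_0,\ldots,\xi_{2N-1}),\qquad A'=(\xi_{2N},\ldots,\xi_{4N-1}).
\]
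By Lemma \ref{lem:itin}, the first half of $A$ determines a prefix replacement $[u]\to[v]$ by which $R^N$ acts near $y$. Likewise the second half determines a prefix replacement $[u']\to[v']$ by which $R^N$ acts near $R^Ny$. Thus $R^Ny\in[v]\cap[u']$. By \eqref{eq:birkhoff} and the choice of $M$, with high probability we have
\[
|v_j|\ge-\delta_j(R^N,y)\ge\ell D\quad\text{if }\beta_j<0,\qquad
|u'_j|\ge\delta_j(R^N,R^Ny)\ge\ell D\quad\text{if }\beta_j>0.
\]
So, with high probability, $A$ determines the first $\ell D$ symbols of the $j$th coordinate of $R^Ny$, for all $j\notin J$.

Apply \eqref{eq:read} to the point $R^Ny$, which has the same distribution as $y$. We find that, with high probability, $X(y)=X(R^Ny)$ is a fixed function of $A$ and at most $m\varepsilon D$ further bits. Fano's inequality \cite{CT} gives
\[
H(X\mid A)\le m\varepsilon D+o(D).
\]
The same bound holds for $H(X\mid A')$, because $A'=A\circ R^{2N}$ and $X=X\circ R^{2N}$.

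Finally, let $H_s$ denote the entropy of a block of $s$ consecutive terms of the process. Since $H_s/s$ converges, the mutual information of $A$ and $A'$ is $I(A;A')=2H_{2N}-H_{4N}=o(D)$. Hence
\[
D=H(X)\le I(A;A')+H(X\mid A)+H(X\mid A')\le 2m\varepsilon D+o(D),
\]
which contradicts the choice of $\varepsilon$.
\end{proof}

We now pass from measures to an estimate that is uniform on fibres. For $w\in\cA_m^D$, put
\[
\varphi(w)=\min\{\delta_j(P^D,y)\mid y\in q^{-1}[w],\ 1\le j\le m\}.
\]

\begin{lem}\label{lem:uniform}
There is an integer $D\ge 1$ such that the average of $\varphi$ over $\cA_m^D$ is positive.
\end{lem}
\begin{proof}
Suppose not. For each $w$ choose $y_w$ and $j_w$ attaining the minimum. Let $\nu_D$ be the distribution of the point $(P^sy_w,j_w)$ of $Z\times\{1,\ldots,m\}$, where $w\in\cA_m^D$ and $s\in\{0,\ldots,D-1\}$ are chosen uniformly and independently. By \eqref{eq:cocycle}, the continuous function $(y,j)\mapsto\delta_j(P,y)$ has non-positive integral with respect to $\nu_D$.

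Let $\nu$ be a limit of a subsequence of the $\nu_D$. Then $\nu$ is invariant under $P\times\mathrm{id}$, and the same function has non-positive integral with respect to $\nu$. Moreover $q$ carries the first marginal of $\nu$ to $\lambda$, since for $s\le D-k$ the first $k$ letters of $q(P^sy_w)$ are uniformly distributed.

Conditioning on a suitable value of $j$, we obtain a $P$-invariant probability measure $\mu_0$ on $Z$ with $\int\delta_j(P,y)\,d\mu_0\le 0$. The measure $q_*\mu_0$ is shift invariant and absolutely continuous with respect to $\lambda$. As $\lambda$ is ergodic for the shift, $q_*\mu_0=\lambda$.

These properties of $\mu_0$ are shared by $(P_k)_*\mu_0$, since
\[
\delta_j(P,P_ky)-\delta_j(P,y)=\delta_j(P_k,Py)-\delta_j(P_k,y).
\]
Average the measures $(P_1^{s_1}\cdots P_m^{s_m})_*\mu_0$ over $0\le s_1,\ldots,s_m<T$, and take a subsequential limit as $T\to\infty$. This gives an element of $\cM$ for which the integral of $\delta_j(P,\cdot)$ is non-positive. Hence the same is true of some extreme point $\mu$ of $\cM$.

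The measure $\mu$ is ergodic. Indeed, the normalised restriction of $\mu$ to an invariant set of positive measure projects to a shift invariant measure which is absolutely continuous with respect to $\lambda$, and so it again belongs to $\cM$. This contradicts Lemma \ref{lem:drift}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fibres}]
Take $D$ as in Lemma \ref{lem:uniform}, and choose $\ell$ so that $S_w$ has depth $\ell$ for every $w\in\cA_m^D$. By the definition of $\varphi$, a prefix replacement which is a restriction of $S_w$ increases the length of each of the $m$ prefixes by at least $\varphi(w)$.

Write $x=w_1w_2\cdots$, with $w_i\in\cA_m^D$, and put $s_0=0$ and $s_k=\varphi(w_1)+\cdots+\varphi(w_k)$. By the law of large numbers, $s_k\to\infty$ for almost every $x$. For such an $x$ there are infinitely many $k$ with $s_k\ge s_i$ for all $i\le k$. Fix one of them.

Let $B\subseteq Z$ be a cube of depth $\ell$. We claim, by downward induction on $i$, that $S_{w_{i+1}}\cdots S_{w_k}B$ is a brick all of whose words have length at least $\ell+s_k-s_i$. This is clear for $i=k$. If it holds for some $i\ge 1$ then, as $s_k\ge s_i$, the brick lies in a single cube of depth $\ell$. Hence $S_{w_i}$ acts on it as a prefix replacement, and the claim follows for $i-1$.

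Therefore $q^{-1}[w_1\cdots w_k]=S_{w_1}\cdots S_{w_k}Z$ is a union of at most $2^{m\ell}$ bricks, all of whose words have length at least $s_k$. This set contains $q^{-1}(x)$. Since $s_k$ may be taken arbitrarily large, $q^{-1}(x)$ has at most $2^{m\ell}$ points.
\end{proof}

\section{A counterexample to closure under free products}\label{sec:free}

\begin{thm}\label{thm:main}
Let $m$ and $n$ be positive integers with $m\le 2n$. Then no homomorphism $nV\ast\ZZ\to mV$ is injective.
\end{thm}

\begin{cor}\label{cor:H}
If $m\le 2n$ and $H$ is a non-trivial group, then $nV\ast H$ does not embed in $mV$. In particular, for every $m\ge 1$, the class of groups that embed in $mV$ is not closed under free products.
\end{cor}
\begin{proof}
Let $h\in H$ be non-trivial and let $g\in nV$ have infinite order. The subgroup of $nV\ast H$ generated by $nV$ and $hgh^{-1}$ is isomorphic to $nV\ast\ZZ$. For the last statement take $n=m$ and $H=\ZZ$.
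\end{proof}

\begin{cor}
Let $n\le m\le 2n$. The graph product of copies of $nV$ over a finite graph $\Gamma$ embeds in $mV$ if and only if $\Gamma$ is complete.
\end{cor}
\begin{proof}
Two non-adjacent vertices give a subgroup $nV\ast nV$, to which Corollary \ref{cor:H} applies. If $\Gamma$ is complete, then the graph product is a direct product, which embeds in $nV$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\tau$ generate $\ZZ$, and consider a homomorphism which restricts to $\rho$ on $nV$ and sends $\tau$ to $t\in mV$. Let $Q$, $Y$ and $L$ be given by Lemma \ref{lem:Q}, and fix an integer $k\ge 2$ with
\begin{equation}\label{eq:k}
nk>mL.
\end{equation}
For $1\le a\le k$, put
\[
\rho_a(g)=t^a\rho(g)t^{-a},\qquad Q_a(y)=Q(t^{-a}y),\qquad Y_a(B)=t^aY(B).
\]
Then $\rho_a$ and $Q_a$ satisfy Lemma \ref{lem:Q}.\ref{it:Q1}, and $|Q_a(y)|\le 2$ for all $y$. We shall find involutions $g_1,\ldots,g_k\in nV$ for which an iterated commutator of the elements $\rho_a(g_a)$ is trivial. Each $g_a$ will exchange two cubes, and we begin by choosing the initial parts of the words that define them.

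\paragraph{Step I: the initial parts}
We claim that there are points $(x_a,x'_a)\in U\times U'$, for $1\le a\le k$, such that, whenever $a\ne b$,
\begin{equation}\label{eq:generic}
Q_a(y)=\{x_a,x'_a\}\quad\text{implies}\quad Q_b(y)\cap\{x_b,x'_b\}=\emptyset.
\end{equation}
Choose the $k$ pairs independently at random. By Lemma \ref{lem:Q}.\ref{it:Q3} the relation $x\in Q(y)$ is closed in $C^n\times C^m$, so the set of choices for which \eqref{eq:generic} fails is closed, and in particular measurable. By Corollary \ref{cor:pairs} there are almost surely only finitely many $y$ with $Q_a(y)=\{x_a,x'_a\}$. The union of the corresponding sets $Q_b(y)$ is then finite, and the independent pair $(x_b,x'_b)$ almost surely avoids it. This proves the claim.

For $d\ge 2$, let $[p_a]$ and $[p'_a]$ be the cubes of depth $d$ containing $x_a$ and $x'_a$; they are disjoint. Put
\[
K_a=Y_a([p_a])\cap Y_a([p'_a]),\qquad W_a=Y_a([p_a])\cup Y_a([p'_a]).
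\]
As $d$ increases, these compact sets decrease to $\{y\mid Q_a(y)=\{x_a,x'_a\}\}$ and $\{y\mid Q_a(y)\cap\{x_a,x'_a\}\ne\emptyset\}$, respectively. By \eqref{eq:generic} we may therefore fix $d$ so large that
\begin{equation}\label{eq:disjoint}
K_a\cap W_b=\emptyset\quad\text{whenever }a\ne b.
\end{equation}
Let $r_a\in nV$ be the involution which exchanges $[p_a]$ and $[p'_a]$ by prefix replacement and fixes all other points. Put $\theta_a=\rho_a(r_a)$.

\paragraph{Step II: the involutions}
Let $D\ge 1$ and $s_1,\ldots,s_k\in\cA_n^D$ be arbitrary for the moment. Let $g_a\in nV$ be the involution which agrees with $r_a$ on $[p_as_a]\cup[p'_as_a]$ and fixes all other points. Put
\[
h_a=\rho_a(g_a),\qquad N_a(s_a)=Y_a([p_as_a])\cup Y_a([p'_as_a]).
\]
By Lemma \ref{lem:Q}.\ref{it:Q1}, every point moved by $h_a$ lies in $N_a(s_a)\subseteq W_a$. It follows from \eqref{eq:disjoint} that the points of $K_a$ are fixed by $h_b$ for all $b\ne a$. We claim that
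\begin{equation}\label{eq:tri}
\text{if }h_ay\ne y,\text{ then }h_ay=\theta_ay,\text{ or }y\in K_a,\text{ or }h_ay\in K_a.
\end{equation}
Suppose first that every point of $Q_a(y)\cap([p_a]\cup[p'_a])$ lies in the support of $g_a$. Then $g_a$ and $r_a$ agree on a neighbourhood of $Q_a(y)$, and so $h_ay=\theta_ay$. Otherwise, as $h_a$ moves $y$ and $|Q_a(y)|\le 2$, we have $Q_a(y)=\{x,x'\}$, where both points lie in $[p_a]\cup[p'_a]$, and $g_a$ moves $x$ and fixes $x'$. If $x$ and $x'$ lie in different ones of these two cubes, then $y\in K_a$. If they lie in the same cube, then $g_ax$ and $x'$ lie in different ones, and $h_ay\in K_a$. This proves \eqref{eq:tri}.

\paragraph{Step III: the commutator}
The involutions $\gamma_a=\tau^ag_a\tau^{-a}$ of $nV\ast\ZZ$ generate a free product of $k$ groups of order $2$. Define
\[
\omega_1=\gamma_1,\qquad\omega_a=\omega_{a-1}^{-1}\gamma_a\omega_{a-1}\gamma_a\quad(2\le a\le k).
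\]
By the normal form theorem for free products, $\omega=\omega_k$ is non-trivial. It is a word in $\gamma_1,\ldots,\gamma_k$ whose length $E$ depends only on $k$, and it becomes trivial if all occurrences of any one of these letters are deleted. Let $\Theta$ be the finite set of products of at most $E$ of the elements $\theta_1,\ldots,\theta_k$, including the empty product. Note that $\Theta$ does not depend on $D$ or on $s_1,\ldots,s_k$.

Call the tuple $(s_1,\ldots,s_k)$ \emph{visible} from a point $z\in C^m$ if for every $a$ there is an element $\theta\in\Theta$ with $\theta z\in N_a(s_a)$. We claim that, if the image of $\omega$ in $mV$ is non-trivial, then the tuple is visible from some point.

Let $y$ be moved by the image of $\omega$, and apply the letters of $\omega$ to $y$ one at a time. Let $\Delta$ be the labelled graph traced out by the steps at which the point moves. Its edges have the form $\{z,h_az\}$, with label $a$, and an edge that is traversed several times is counted once. The graph $\Delta$ is connected and has at most $E$ edges. Every label $a$ occurs in it: otherwise deleting $\gamma_a$ from $\omega$ would not change the image of $y$, and $y$ would be fixed.

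Call a vertex of $\Delta$ \emph{special} if it lies in some $K_a$. A special vertex is moved by only one of $h_1,\ldots,h_k$, so it lies on exactly one edge. As $\Delta$ is connected and has at least two edges, no edge has two special ends. Removing the special vertices, and the edges that meet them, therefore leaves a connected graph $\Delta_0$ which contains an end of every edge of $\Delta$.

By \eqref{eq:tri}, an edge of $\Delta_0$ with label $a$ has the form $\{z,\theta_az\}$. Fix a vertex $z$ of $\Delta_0$. Then every vertex of $\Delta_0$ is of the form $\theta z$, with $\theta\in\Theta$. Both ends of an edge of $\Delta$ with label $a$ lie in $N_a(s_a)$, and all labels occur, so the tuple is visible from $z$. This proves the claim.

\paragraph{Step IV: counting the visible tuples}
For $z\in C^m$, let $\Sigma_a(z)$ be the set of words $s\in\cA_n^D$ such that $\theta z\in N_a(s)$ for some $\theta\in\Theta$. The tuples visible from $z$ are the elements of $\Sigma_1(z)\times\cdots\times\Sigma_k(z)$. Each set $Q_a(\theta z)$ has at most two points, and each of these lies in at most one of the cubes $[p_as]$ and $[p'_as]$, as $s$ ranges over $\cA_n^D$. Hence $|\Sigma_a(z)|\le 2|\Theta|$.

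Choose $c$ so that all the elements $t^{-a}\theta$, with $1\le a\le k$ and $\theta\in\Theta$, have depth $c$. The condition $\theta z\in N_a(s)$ says that $t^{-a}\theta z$ lies in $Y([p_as])\cup Y([p'_as])$. By Lemma \ref{lem:Q}.\ref{it:Q4}, the sets $\Sigma_a(z)$ therefore depend only on the cube of depth $L(d+D)+c$ that contains $z$. It follows that the number of tuples which are visible from some point is at most
\[
2^{m(L(d+D)+c)}\,(2|\Theta|)^k.
\]
Here $d$, $c$, $k$ and $\Theta$ are independent of $D$, while the total number of tuples is $2^{nkD}$. By \eqref{eq:k}, if $D$ is large enough then some tuple is visible from no point. For this tuple, Step III shows that the non-trivial element $\omega$ of $nV\ast\ZZ$ lies in the kernel.
\end{proof}

\begin{rem}
The inequality $m\le 2n$ enters the proof only through Corollary \ref{cor:pairs}. In particular, for any $m$, the restriction to $nV$ of an embedding $nV\ast\ZZ\to mV$ must have $|Q(y)|\ge 2$ for some $y$.
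\end{rem}

\end{document}
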